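\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\def\bP{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\D{{\mathcal D}}
\def\X{{\mathfrak X}}
\def\l{{\lambda}}
\def\m{{\mu}}
\def\n{{\nu}}
\def\t{{\tau}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Pf}{Pfaffian}
\DeclareMathOperator{\End}{End}
\newcommand{\gequ}{\geqslant}
\newcommand{\lequ}{\leqslant}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Quantum Giambelli for orthogonal Grassmannians]
{A short proof of the quantum Giambelli formula for orthogonal Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $OG$ be a connected component of the variety of maximal isotropic
subspaces of an even-dimensional orthogonal vector space. Kresch and
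Tamvakis found a presentation of the small quantum cohomology ring of $OG$
and showed that the classical Pfaffian formula for Schubert classes holds
there without correction. We derive their theorem from its classical
counterpart and two elementary counts of lines. The first correction term,
if there were one, would be an operator on $H^*(OG)$ which lowers degrees
and commutes with the hyperplane class. An explicit action of
$\mathfrak{sl}_2$ shows that no such operator exists.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

\noindent
Fix $n\gequ 1$ and a nondegenerate symmetric bilinear form on
$V=\C^{2n+2}$. The isotropic subspaces of dimension $n+1$ fall into two
families, and we write $OG=OG(n+1,2n+2)$ for one of them. This is a
homogeneous projective variety of dimension $N=n(n+1)/2$. The purpose of
this paper is to give a short proof of the structure theorem of Kresch and
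Tamvakis \cite[Thm.\ 1]{KT} for its small quantum cohomology ring.
Throughout, elements of $H^{2k}$ are given degree $k$.

The Schubert classes $\t_\l$, which form a basis of $H^*(OG,\Z)$, are
indexed by the set $\D_n$ of strict partitions with parts at most $n$. They
are represented by the {\em $\wt P$-polynomials} of Pragacz and Ratajski,
defined as follows. Write $e_i$ for the elementary symmetric polynomials in
$x_1,\ldots,x_n$. Put $\wt P_0=1$ and $\wt P_i=\wt P_{i,0}=e_i/2$ for $i>0$,
so that $\wt P_i=0$ when $i>n$. For $i\gequ j>0$ put
\begin{equation}
\label{def1}
\wt P_{i,j}=\wt P_i\wt P_j+2\sum_{k=1}^{j-1}(-1)^k\wt P_{i+k}\wt P_{j-k}
+(-1)^j\wt P_{i+j}.
\end{equation}
If $\l$ is any partition, of length $\ell$, let $r$ be the even number in
$\{\ell,\ell+1\}$, agree that $\l_i=0$ for $i>\ell$, and put
\begin{equation}
\label{def2}
\wt P_\l=\Pf[\wt P_{\l_i,\l_j}]_{1\lequ i<j\lequ r}.
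\end{equation}
The ring $\Lambda'_n$ generated by the $\wt P_\l$ with $\l\in\D_n$ is thus
the graded polynomial ring $\Z[\wt P_1,\ldots,\wt P_n]$. Like \cite{KT}, we
start from the known description of ordinary cohomology
(\cite[Sect.\ 6]{P}, \cite{PR}):

\begin{itemize}
\item[(C)] {\em The ring homomorphism $\phi_0\colon\Lambda'_n\to H^*(OG,\Z)$
given by $\wt P_i\mapsto\t_i$ takes $\wt P_\l$ to $\t_\l$ for every
$\l\in\D_n$. Its kernel is generated by
$\wt P_{1,1},\ldots,\wt P_{n,n}$.}
\end{itemize}

The quantum cohomology ring $QH^*(OG)$ is a commutative and associative
graded $\Z[q]$-algebra, with $\deg q=2n$. It is free over $\Z[q]$ on the
classes $\t_\l$, and reduces to $H^*(OG,\Z)$ modulo $q$ (see \cite{FP}).

\begin{thm}[Kresch--Tamvakis]
\label{main}
There is a surjective ring homomorphism $\phi\colon\Lambda'_n\to QH^*(OG)$
with $\phi(\wt P_\l)=\t_\l$ for every $\l\in\D_n$ and $\phi(\wt P_{n,n})=q$.
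Its kernel is the ideal $J=(\wt P_{1,1},\ldots,\wt P_{n-1,n-1})$.
Consequently $QH^*(OG)$ is the quotient of $\Z[\t_1,\ldots,\t_n,q]$ by the
relations
\begin{equation}
\label{rels}
\t_i^2+2\sum_{k=1}^{i-1}(-1)^k\t_{i+k}\t_{i-k}+(-1)^i\t_{2i}=0
\quad(1\lequ i<n),\qquad \t_n^2=q,
\end{equation}
where $\t_j=0$ for $j>n$. Moreover, the Giambelli formulas
\begin{gather}
\label{giam1}
\t_{i,j}=\t_i\t_j+2\sum_{k=1}^{j-1}(-1)^k\t_{i+k}\t_{j-k}+(-1)^j\t_{i+j}
\qquad(n\gequ i>j>0),\\
\label{giam2}
\t_\l=\Pf[\t_{\l_i,\l_j}]_{1\lequ i<j\lequ r}\qquad(\l\in\D_n)
\end{gather}
hold for the quantum product.
\end{thm}

The proof in \cite{KT} rests on intersection theory on an orthogonal Quot
scheme and a Pfaffian identity for type $D$ Schubert polynomials. Buch,
Kresch and Tamvakis \cite{BKT} removed the Quot scheme by identifying the
three-point Gromov--Witten invariants with intersection numbers on
submaximal isotropic Grassmannians. This yields the quantum Pieri rule, and
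Theorem~\ref{main} follows on comparing that rule with the Pieri rule for
$\wt P$-polynomials. The quantum Pieri rule can also be obtained from the
classical one, the Seidel representation, and a bound on powers of $q$, as
Buch, Chaput and Perrin do in $K$-theory \cite{BCP}.

The proof closest to ours is that of Ikeda, Mihalcea and Naruse \cite{IMN},
who establish a torus-equivariant extension of Theorem~\ref{main}. They show
that factorial $P$-functions give a basis of a suitable quotient ring and
satisfy the equivariant quantum Chevalley rule. They then invoke Mihalcea's
theorem \cite{Mi} that this rule characterizes equivariant quantum
cohomology. We borrow from them the plan of checking only multiplication by
$\t_1$.

Our observation is that, given (C), the {\em non-equivariant} Chevalley rule
is already enough, although $\t_1$ does not in general generate the ring.
The Pfaffians $\phi(\wt P_\l)$ and the classes $\t_\l$ obey the same
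Chevalley rule and agree modulo $q$. The lowest term of their difference is
therefore an endomorphism of $H^*(OG)$ of negative degree which commutes
with cup product by $\t_1$, and such an endomorphism is zero
(Lemma~\ref{lefschetz}). This one step takes the place of the Quot scheme in
\cite{KT}, the comparison theorem in \cite{BKT}, and the equivariant theory
in \cite{IMN}. We never need the Pieri rule for $\t_k$ with $k>1$, whether
classical, quantum or algebraic. Besides (C) and the basic facts on $OG$ and
its Gromov--Witten invariants recalled in Section~\ref{lines}, we quote only
Schur's Pfaffian identity and the nonnegativity of highest weights for
$\mathfrak{sl}_2$.

The separate ingredients are known, and we prove them so that the whole
argument is in view. Proposition~\ref{algchev} is a special case of the
Pieri and factorization rules of \cite{PR}. The line count in
Proposition~\ref{square} is the one indicated in \cite{KT}.
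Proposition~\ref{qchev} is a case of Peterson's quantum Chevalley formula,
proved by Fulton and Woodward \cite{FW}, from whom we also take the use of
torus-stable curves. The Lefschetz property of the poset $\D_n$ was
exploited by Stanley \cite{S}, and the explicit $\mathfrak{sl}_2$-action is
Proctor's \cite{Pro}. A relative of Lemma~\ref{lefschetz} appears in the work
of Golyshev and Manivel \cite{GM}, who use the fact that a Lie algebra
element commuting with Kostant's cyclic element is determined by its
classical part. In type $A$, Buch and Wang \cite{BW} single out the quantum
Schubert basis among all deformations by positivity instead. We have not
seen the Lefschetz property used to prove a quantum Giambelli formula.

Section~\ref{Ptilde} treats multiplication by $\wt P_1$, and
Section~\ref{lines} contains the two counts of lines.
Section~\ref{giambelli} proves the Lefschetz lemma and then
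Theorem~\ref{main}.

\section{$\wt P$-polynomials}
\label{Ptilde}

\subsection{A generating series}
Let $E(z)=\sum_{k=0}^n e_kz^k$ and
\[
G_m(z_1,\ldots,z_m)=\prod_{i=1}^m E(z_i)
\prod_{1\lequ i<j\lequ m}\frac{z_i-z_j}{z_i+z_j},
\]
where each fraction is expanded as $1+2\sum_{k\gequ 1}(-z_j/z_i)^k$. As a
power series in its last variable,
\begin{equation}
\label{step}
G_{m+1}=G_m\cdot\Bigl(1+\Bigl(e_1-2\sum_{i=1}^m z_i^{-1}\Bigr)z_{m+1}
+O(z_{m+1}^2)\Bigr).
\end{equation}

\begin{lemma}
\label{coeff}
For any partition $\l$ of length $\ell$, the coefficient of
$z^\l=z_1^{\l_1}\cdots z_\ell^{\l_\ell}$ in $G_\ell$ is $2^\ell\wt P_\l$.
\end{lemma}

\begin{proof}
By (\ref{step}), this coefficient is unchanged if we replace $G_\ell$ by
$G_r$. For $r\lequ 2$ the claim is the definition of $\wt P_\l$. Schur's
identity \cite[III.8]{M} states that, for even $r$,
\[
\prod_{1\lequ i<j\lequ r}\frac{z_i-z_j}{z_i+z_j}
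=\Pf\Bigl[\frac{z_i-z_j}{z_i+z_j}\Bigr]_{1\lequ i<j\lequ r}.
\]
Hence $G_r=\Pf[G_2(z_i,z_j)]_{i<j}$. Each term of this Pfaffian is a product
of series in disjoint pairs of variables, so the coefficient of $z^\l$ is
$2^\ell$ times (\ref{def2}).
\end{proof}

\subsection{A Chevalley rule for Pfaffians}
For $\l\in\D_n$, write $\l\to\m$ if $\m$ lies in $\D_n$ and is obtained from
$\l$ by adding one box. If $(\l_1,\l_2)=(n,n-1)$, let
$\l^-=(\l_3,\l_4,\ldots)$. For all other $\l$, terms indexed by $\l^-$ are to
be read as zero.

\begin{prop}
\label{algchev}
For every $\l\in\D_n$ we have
\[
\wt P_1\wt P_\l\equiv\sum_{\l\to\m}\wt P_\m+\wt P_{n,n}\wt P_{\l^-}
\pmod J.
\]
\end{prop}

\begin{proof}
Take $m=\ell$ in (\ref{step}), extract the coefficient of $z^\l z_{\ell+1}$,
and divide by $2^{\ell+1}$. By Lemma~\ref{coeff}, the result is
\begin{equation}
\label{allboxes}
\wt P_1\wt P_\l=\wt P_{(\l_1,\ldots,\l_\ell,1)}
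+\sum_{i=1}^\ell\wt P_{(\l_1,\ldots,\l_i+1,\ldots,\l_\ell)}.
\end{equation}
Every index $\m$ on the right is a partition, because $\l$ is strict. It
remains to examine those which are not in $\D_n$.

If $\m_1=n+1$, then the first row of the skew-symmetric matrix defining
$\wt P_\m$ is zero, and so $\wt P_\m=0$. Otherwise $\m_s=\m_{s+1}=a$ for some
$s$, with $1\lequ a\lequ n$. Rows $s$ and $s+1$ of the matrix then agree
outside columns $s$ and $s+1$. Subtract row and column $s$ from row and
column $s+1$, and expand along the latter. This gives
$\wt P_\m=\wt P_{a,a}\wt P_\kappa$, where $\kappa$ is $\m$ with the two equal
parts deleted. For $a<n$ this product lies in $J$. The case $a=n$ occurs in
(\ref{allboxes}) exactly when $(\l_1,\l_2)=(n,n-1)$, and then it occurs
once, with $\kappa=\l^-$.
\end{proof}

Applying $\phi_0$, we recover the classical Chevalley rule: the operator $L$
of cup product with $\t_1$ is given by
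\begin{equation}
\label{clchev}
L\t_\l=\sum_{\l\to\m}\t_\m.
\end{equation}

\section{Lines on orthogonal Grassmannians}
\label{lines}

\subsection{Schubert varieties and torus-stable curves}
An isotropic subspace of dimension $n$ lies in exactly one member of $OG$.
The members of $OG$ containing a given isotropic subspace $A$ of dimension
$n-1$ form a {\em line}, that is, a curve of degree one with respect to
$\t_1$, and every line arises in this way. For an isotropic flag
$F_1\subset\cdots\subset F_n$, the class $\t_\l$ is represented by
\[
\X_\l(F_\bullet)=\{\,\Sigma\in OG\mid
\dim(\Sigma\cap F_{n+1-\l_i})\gequ i\ \text{ for }1\lequ i\lequ\ell\,\}.
\]
Its Poincar\'e dual basis element is $\t_{\wh\l}$, where $\wh\l$ consists of
the numbers in $\{1,\ldots,n\}$ which are not parts of $\l$.

Choose dual bases $u_0,\ldots,u_n$ and $v_0,\ldots,v_n$ of two complementary
isotropic subspaces, the second of which belongs to $OG$. The torus
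$T=(\C^*)^{n+1}$ acts by $u_i\mapsto t_iu_i$ and $v_i\mapsto t_i^{-1}v_i$. The
rule $I(\l)=\{\l_1,\ldots,\l_r\}$ identifies $\D_n$ with the set of subsets
of $\{0,\ldots,n\}$ of even cardinality, and the $T$-fixed points of $OG$ are
\[
\Sigma_\l=\Span\bigl(\{u_i\mid i\in I(\l)\}\cup\{v_i\mid i\notin I(\l)\}\bigr),
\qquad \l\in\D_n.
\]
Let $\X_\l$ and $\X'_\l$ be the Schubert varieties for the flags
$F_{n+1-a}=\Span(u_a,\ldots,u_n)$ and $F'_{n+1-a}=\Span(v_a,\ldots,v_n)$.
These flags are $T$-stable. They are also opposite, so that a general pair of
flags is an $SO(V)$-translate of this pair. From the definitions,
\begin{equation}
\label{fixed}
\Sigma_\alpha\in\X_\l\iff\alpha\supset\l,\qquad\quad
\Sigma_\beta\in\X'_{\wh\n}\iff\wh\beta\supset\wh\n\iff\beta\subset\n,
\end{equation}
where the inclusions are those of Young diagrams.

\begin{lemma}
\label{curves}
The irreducible $T$-stable curves through $\Sigma_\alpha$ are lines, one for
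each pair $0\lequ i<j\lequ n$. The only other fixed point on this line is
$\Sigma_\beta$, where $I(\beta)$ is the symmetric difference of $I(\alpha)$
and $\{i,j\}$.
\end{lemma}

\begin{proof}
The standard affine chart centered at $\Sigma_\alpha$ consists of the graphs
of skew-symmetric matrices $(y_{ij})$, and $T$ scales $y_{ij}$ by a character
$t_i^{\pm1}t_j^{\pm1}$. The characters for two different pairs $i<j$ are
independent, so a point on no coordinate axis has an orbit of dimension at
least two. The curves in question are therefore the closures of the axes.
The closure of the $y_{ij}$-axis is the line for which $A$ is spanned by the
basis vectors of $\Sigma_\alpha$ with indices other than $i$ and $j$, and its
fixed points are as stated.
\end{proof}

\subsection{The quantum relation and the quantum Chevalley rule}
The coefficient of $q^d\t_\n$ in the quantum product $\t_\l\t_\m$ is the
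Gromov--Witten invariant $\langle\t_\l,\t_\m,\t_{\wh\n}\rangle_d$. We use two
properties of the invariants of degree $d\gequ1$, valid on any projective
homogeneous space \cite[Sect.\ 7]{FP}. First, take $k$ Schubert varieties in
general position whose codimensions add up to $N+2nd+k-3$. Up to
isomorphism, there are finitely many degree $d$ maps from a $k$-pointed
$\bP^1$ to $OG$ which send the marked points into the respective varieties,
and the $k$-point invariant is their number. Second, we have the divisor
equation
$\langle\t_1,\t_\l,\t_\m\rangle_d=d\,\langle\t_\l,\t_\m\rangle_d$.

\begin{prop}
\label{square}
We have $\t_n^2=q$ in $QH^*(OG)$.
\end{prop}

\begin{proof}
Since $\wt P_n^2=\wt P_{n,n}$, the classical square vanishes by (C). Thus
$\t_n^2=\langle\t_n,\t_n,[\mathrm{pt}]\rangle_1\,q$. The class $\t_n$ is
represented by the locus $Z_w$ of subspaces containing a nonzero isotropic
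vector $w$. Take general isotropic vectors $w,w'$ and a general
$\Sigma\in OG$, so that $w,w'$ are not orthogonal and define independent
linear forms on $\Sigma$. The line given by $A\subset\Sigma$ meets $Z_w$ if
and only if $A\subset w^\perp$, and it then meets $Z_w$ in the single point
containing $A+\C w$. Hence exactly one line through $\Sigma$ meets both $Z_w$
and $Z_{w'}$, namely the one with $A=\Sigma\cap w^\perp\cap w'^\perp$. The
three incidence points are distinct, because $w,w'\notin\Sigma$ and no
isotropic subspace contains both vectors. So the invariant is $1$.
\end{proof}

\begin{prop}
\label{qchev}
For every $\l\in\D_n$ we have, in $QH^*(OG)$,
\[
\t_1\t_\l=\sum_{\l\to\m}\t_\m+q\,\t_{\l^-}.
\]
\end{prop}

\begin{proof}
The classical part is (\ref{clchev}). Let $d\gequ 1$ and $|\l|-|\n|=2nd-1$.
The coefficient of $q^d\t_\n$ is $d$ times the number of isomorphism classes
of degree $d$ maps $f\colon(\bP^1,0,\infty)\to OG$ with $f(0)\in\X_\l$ and
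$f(\infty)\in\X'_{\wh\n}$. The connected group $T$ acts on this finite set,
so it fixes every element. Thus the image of $f$ is a $T$-stable curve, and
$f(0)=\Sigma_\alpha$ and $f(\infty)=\Sigma_\beta$ are fixed points on it. By
(\ref{fixed}) and Lemma~\ref{curves},
\[
2nd-1=|\l|-|\n|\lequ|\alpha|-|\beta|\lequ n+(n-1).
\]
Hence $d=1$ and equality holds throughout. This means that $\alpha=\l$,
$\beta=\n$, and $I(\l)$ is the disjoint union of $I(\n)$ and $\{n-1,n\}$; in
other words, $\n=\l^-$. In that case there is exactly one $f$, given by the
$T$-stable line joining $\Sigma_\l$ to $\Sigma_\n$.
\end{proof}

\section{The quantum Giambelli formula}
\label{giambelli}

\subsection{A Lefschetz lemma}
The following statement concerns ordinary cohomology only.

\begin{lemma}
\label{lefschetz}
Let $D$ be a linear endomorphism of $H^*(OG,\C)$ which is homogeneous of
degree $-k<0$. If $DL=LD$, then $D=0$.
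\end{lemma}

\begin{proof}
Define $H\t_\l=(2|\l|-N)\t_\l$. Suppose that $K$ is an operator of degree
$-1$ with $[L,K]=H$. Since $[H,L]=2L$ and $[H,K]=-2K$, taking commutators
with $L$, $H$, $K$ makes $\End H^*(OG,\C)$ a finite-dimensional
$\mathfrak{sl}_2$-module. We have $[L,D]=0$ and $[H,D]=-2kD$. A nonzero $D$
would thus be a highest weight vector of negative weight, which is
impossible.

The hard Lefschetz theorem provides such a $K$, but we can also write one
down. By (\ref{clchev}), $L=U_1+\cdots+U_n$, where $U_a$ acts on the Schubert
basis by replacing a part $a-1$ with $a$, and $U_1$ by adjoining a part $1$.
The result is zero if the move cannot be made within $\D_n$. Let $U_a^*$ be
the transpose of $U_a$, which makes the reverse move. Then $[U_a,U_b^*]=0$
for $a\neq b$. Indeed, if $|a-b|\gequ2$, the two moves involve different
parts. If $|a-b|=1$, they both create or both remove the part $\min(a,b)$,
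so both composites vanish.

Let $m_a\in\{0,1\}$ be the multiplicity of $a$ in $\l$. The commutator
$[U_a,U_a^*]$ multiplies $\t_\l$ by $m_a-m_{a-1}$ if $a\gequ2$, and by
$2m_1-1$ if $a=1$. Put $c_a=2N-a(a-1)$ and
\[
K=NU_1^*+\sum_{a=2}^n c_aU_a^*.
\]
As $c_1=2N$, $c_{n+1}=0$ and $c_a-c_{a+1}=2a$, the operator $[L,K]$
multiplies $\t_\l$ by
\[
N(2m_1-1)+\sum_{a=2}^n c_a(m_a-m_{a-1})=\sum_{a=1}^n 2a\,m_a-N=2|\l|-N.
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Define the graded ring homomorphism $\phi\colon\Lambda'_n\to QH^*(OG)$ by
$\phi(\wt P_i)=\t_i$ for $1\lequ i\lequ n$. It reduces to $\phi_0$ modulo
$q$. For $i<n$, the element $\phi(\wt P_{i,i})$ is divisible by $q$, by (C),
and has degree less than $2n$. Hence $\phi(J)=0$. By
Proposition~\ref{square}, $\phi(\wt P_{n,n})=\t_n^2=q$. Applying $\phi$ to
Proposition~\ref{algchev} now gives
\begin{equation}
\label{same}
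\t_1\,\phi(\wt P_\l)=\sum_{\l\to\m}\phi(\wt P_\m)+q\,\phi(\wt P_{\l^-}).
\end{equation}

Let $\Delta$ be the $\Z[q]$-linear endomorphism of $QH^*(OG)$ defined by
\[
\Delta(\t_\l)=\phi(\wt P_\l)-\t_\l\qquad(\l\in\D_n).
\]
By (\ref{same}) and Proposition~\ref{qchev}, we have
$\Delta(\t_1\t_\l)=\t_1\Delta(\t_\l)$ for all $\l$. The map $\Delta$ preserves
degrees and, by (C), vanishes modulo $q$. So
$\Delta=\sum_{d\gequ1}q^d\Delta_d$, where $\Delta_d$ is an endomorphism of
$H^*(OG,\Z)$ of degree $-2nd$. Suppose that $\Delta\neq0$, and take the least
$d$ with $\Delta_d\neq0$. Comparing coefficients of $q^d$ in
$\Delta(\t_1\t_\l)=\t_1\Delta(\t_\l)$ gives $\Delta_dL=L\Delta_d$, contrary to
Lemma~\ref{lefschetz}. Therefore
\[
\phi(\wt P_\l)=\t_\l\qquad\text{for all }\l\in\D_n.
\]
In particular $\phi$ is surjective, and it carries (\ref{def1}) and
(\ref{def2}) to (\ref{giam1}) and (\ref{giam2}).

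The kernel is found by the usual induction on degree (cf.\ \cite{ST}). Let
$f\in\ker\phi$ be homogeneous. Then $\phi_0(f)=0$, so by (C) we can write
$f=g+\wt P_{n,n}h$, with $g\in J$ and $h$ either zero or homogeneous of lower
degree than $f$. We get $q\,\phi(h)=0$, and hence $\phi(h)=0$, as $QH^*(OG)$
is free over $\Z[q]$. By induction $h\in J$, and so $f\in J$. Thus
$QH^*(OG)\cong\Lambda'_n/J$. Adjoining a generator $q$ together with the
relation $q=\wt P_n^2$ turns this into the presentation (\ref{rels}). \qed

\end{document}
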